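\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Vol}{\operatorname{Vol}}

\title{A sharp volume-ish upper bound for alternating knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dasbach and Lin bounded the hyperbolic volume of an alternating knot in terms of the second and the penultimate coefficient of its Jones polynomial.

We find the best upper bound in terms of the sum $T$ of the absolute values of these coefficients, up to an additive constant. It is $10v_0T-\frac{11\pi}{5}\log T+O(1)$, where $v_0$ is the volume of the regular ideal tetrahedron.

We also lower the leading constant $10v_0$ when one coefficient is more than twice as large as the other, and show that the factor two is the exact threshold.
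\end{abstract}

\section{Introduction}

The Volume conjecture predicts that the hyperbolic volume of a knot can be read off from its colored Jones polynomials. For alternating knots, two coefficients of the ordinary Jones polynomial already give its order of magnitude. Let $K$ be a prime alternating knot that is not a torus knot, and write
$$V_K(t)=a_nt^n+\dots+a_mt^m,\qquad T=|a_{n+1}|+|a_{m-1}|.$$
The Volume-ish Theorem of Dasbach and Lin \cite{DL} says that
$$2v_0\bigl(\max(|a_{n+1}|,|a_{m-1}|)-1\bigr)\le \Vol(S^3-K)\le 10v_0(T-1).$$
They identified $T$ with the twist number and applied the estimates of Lackenby, Agol and D.~Thurston \cite{La}.

Both sides have been improved since. By Agol, Storm and W.~Thurston \cite{AST}, the constant $2v_0$ on the left can be replaced by the volume $v_8$ of the regular ideal octahedron. On the right, the slope $10v_0$ is optimal \cite{La}. Dasbach and Tsvietkova \cite{DT} and Adams \cite{Ad17} gave refinements for diagrams with short twists. In terms of $T$, the best bound known to us is $10v_0(T-1.4)$ for $T>8$, due to Egorov and Vesnin \cite{EV}.

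We show that an unbounded term can be subtracted, and we determine it.

\medskip\noindent
{\bf Sharp Volume-ish Theorem.} {\sl There is an absolute constant $C$ such that every prime, alternating, non-torus knot $K$ satisfies
$$\Vol(S^3-K)\le 10v_0T-\frac{11\pi}{5}\log T+C .$$
Conversely, every integer $T\ge2$ occurs for such a knot with
$$\Vol(S^3-K)\ge 10v_0T-\frac{11\pi}{5}\log T-C .$$}

If the two coefficients differ enough in size, the leading term drops as well. Let $\Lambda(x)=-\int_0^x\log|2\sin y|\,dy$ be the Lobachevsky function, and put
$$h(\alpha)=\Lambda\Bigl(\frac\alpha2\Bigr)+\Lambda\Bigl(\frac{\pi-\alpha}2\Bigr),\qquad
g(x)=4h(\pi x)+8h\Bigl(\frac{\pi-\pi x}2\Bigr).$$
The function $g$ increases strictly from $g(0)=2v_8\approx7.328$ to $g(1/3)=10v_0\approx10.149$.

\medskip\noindent
{\bf Unbalanced Volume-ish Theorem.} {\sl Let $K$ be as above and $\beta=\min(|a_{n+1}|,|a_{m-1}|)$. If $\beta<T/3$, then
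$$\Vol(S^3-K)<g(\beta/T)\,T .$$
Neither the limit $g(0)=2v_8$ nor the threshold $1/3$ can be improved.}
\medskip

As in \cite{La}, we pass to a right-angled ideal polyhedron, which is encoded by a triangulation of the sphere. We express its volume by the variational principle for circle packings \cite{Br,Ri,BS}. The difference from the linear bound then becomes an energy, whose sources are the vertices of degree other than six. To bound this energy from below, we adapt the ball growth method of Sandier \cite{Sa} and Jerrard \cite{Je} from Ginzburg--Landau vortices to flat cone surfaces, using the length estimate of Fiala \cite{Fi} and Hartman \cite{Ha}. In the constant $11\pi/5=2\pi+\pi/5$, the first summand comes from the sphere having total curvature $4\pi$. The second appears because this curvature comes in multiples of $\pi/3$. The extremal examples are subdivided icosahedra, which Sleator, Tarjan and W.~Thurston \cite{STT} used to build ideal polyhedra of nearly maximal volume.

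Some questions are left open. The constant $C$ is effective, but we do not compute it, so the first theorem improves on \cite{EV} only for large $T$. We do not claim that $g$ is optimal between $0$ and $1/3$. We also do not improve the lower bound. Its best slope in terms of $T$ lies between $v_8/2$ \cite{AST} and $2v_0$ \cite{GF}.

\section{Twist number and circle packings}

\subsection{Notations}

\begin{enumerate}
\item The letter $C$ and the symbol $O(\cdot)$ refer to absolute constants, which may change from line to line.
\item We have $v_0=2\Lambda(\pi/6)=3\Lambda(\pi/3)$ and $v_8=8\Lambda(\pi/4)$. Hence $h(0)=h(\pi)=0$, $h(\pi/3)=\frac56v_0$ and $h(\pi/2)=\frac14v_8$. On $(0,\pi)$,
$$h'(\alpha)=\tfrac12\log\cot\tfrac\alpha2,\qquad h''(\alpha)=-\frac1{2\sin\alpha}\le-\frac12 .$$
\item $\Gamma$ is a simplicial triangulation of $S^2$ with $T+2$ vertices and $2T$ triangles, where $T\ge2$. A \emph{corner} is a pair $(v,f)$ of a triangle $f$ and one of its vertices. The \emph{curvature} of $v$ is $\kappa_v=\frac\pi3(6-\deg v)$, so $\sum_v\kappa_v=4\pi$.
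\item A coloring of the vertices in purple and gold is \emph{admissible} if no triangle is monochromatic.
\item By the Koebe--Andreev--Thurston theorem, $\Gamma$ is the nerve of a circle packing $\{C_v\}$. For each triangle $f$, let $C_f$ be the circle through its three points of tangency. The hyperbolic planes bounded by all the $C_v$ and $C_f$ cut out a right-angled ideal polyhedron $P(\Gamma)$. The \emph{deficit} of $\Gamma$ is
$$\Delta(\Gamma)=5v_0T-\Vol P(\Gamma).$$
\end{enumerate}

\subsection{The nerve of a diagram}

We collect the known facts that we need. Take a prime, twist-reduced link diagram with $T\ge2$ twists, and shrink each twist to a $4$-valent vertex. The regions of the resulting graph are the non-bigon regions of the diagram. Join two regions by an edge across each edge of this graph. For each twist, also join the two regions along its sides. The result is a simplicial triangulation $\Gamma$, and the checkerboard coloring is admissible.

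Encircling every twist by an unknot gives a hyperbolic link whose complement consists of two copies of $P(\Gamma)$; see \cite{Ad86}, the appendix of \cite{La}, and \cite[\S2]{Pu}. The original link is a Dehn filling of it. By Thurston's theorems \cite[Ch.~5, 6]{Th}, its volume is less than $2\Vol P(\Gamma)$, and tends to $2\Vol P(\Gamma)$ when the number of full twists in every twist region tends to infinity.

If the diagram is an alternating knot diagram, then the two color classes have $|a_{n+1}|+1$ and $|a_{m-1}|+1$ elements. This is shown in the proof of the Volume-ish Theorem in \cite[\S5]{DL}.

\begin{proposition}\label{nerve}
\begin{enumerate}
\item For every prime, alternating, non-torus knot $K$ there is an admissibly colored $\Gamma$, with color classes of sizes $|a_{n+1}|+1$ and $|a_{m-1}|+1$, such that $\Vol(S^3-K)<2\Vol P(\Gamma)$.
\item Every $\Gamma$ has an admissible coloring. For each such coloring there are prime, alternating, non-torus knots with these class sizes whose volumes tend to $2\Vol P(\Gamma)$.
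\end{enumerate}
\end{proposition}

\begin{proof}
For the first part, use flypes to make a reduced alternating diagram of $K$ twist-reduced, and apply the facts above.

For the second, Petersen's theorem gives a perfect matching of the cubic graph dual to $\Gamma$. Deleting the corresponding edges of $\Gamma$ leaves a quadrangulation. It is bipartite, and its bipartition is an admissible coloring.

Given any admissible coloring, delete the monochromatic edges and take the $4$-valent graph dual to the remaining quadrangulation. Replace each of its vertices by a twist with at least two crossings, whose side regions are the ends of the deleted edge. Make the diagram alternating. It is prime and twist-reduced because $\Gamma$ has no multiple edges (compare \cite[\S2]{Pu}). If it has several components, then some twist involves two of them, and adding a crossing to that twist joins them. Repeat this until the diagram is a knot, and then add many full twists everywhere.
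\end{proof}

\subsection{The volume as a maximum}

Fix an edge $ab$ of $\Gamma$. An \emph{angle system} assigns a number $\alpha_{vf}\in[0,\pi]$ to each corner, so that the sum is $\pi$ in each triangle, $2\pi$ at each vertex $v\ne a,b$, and $0$ at $a$ and at $b$. The next lemma is a form of the variational principle of \cite{Br,Ri,BS}.

\begin{lemma}\label{max}
$\Vol P(\Gamma)$ is the maximum of $\sum h(\alpha_{vf})$ over all angle systems.
\end{lemma}

\begin{proof}
In the upper half-space model, move the point $C_a\cap C_b$ to $\infty$. Four circles become lines, and they bound a rectangle over which $P(\Gamma)$ lies. Let $\alpha_{vf}$ be the angle, at the center of $C_v$, of the arc of $C_v$ that borders the interstice $f$. Put $\alpha_{vf}=0$ for $v=a,b$. This is an angle system. If $C_v$ or $C_f$ is a line, then $\alpha_{vf}\in\{0,\pi\}$, and this value is the same in every angle system.

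Each of the other corners gives a kite, spanned by the centers of $C_v$ and $C_f$ and their two intersection points. These kites tile the rectangle. The common chord cuts a kite into two isosceles triangles with apex angles $\alpha_{vf}$ and $\pi-\alpha_{vf}$. By Milnor's computation \cite{Mi}, the part of $P(\Gamma)$ over such a triangle with apex angle $\phi$ has volume $\Lambda(\phi/2)$. Thus $\Vol P(\Gamma)=\sum h(\alpha_{vf})$.

If $r_v,r_f$ are the radii, then $h'(\alpha_{vf})=\frac12(\log r_v-\log r_f)$. For any other angle system $\alpha'$, the sum of $h'(\alpha_{vf})(\alpha'_{vf}-\alpha_{vf})$ over the kites therefore vanishes. Since $h$ is concave, $\alpha$ is a maximum.
\end{proof}

Write $\alpha_{vf}=\pi/3+\delta_{vf}$, and let $\delta_f\in\mathbb R^3$ be the vector of the three values in $f$. Put $q_v=\kappa_v$ for $v\ne a,b$, and $q_v=\kappa_v-2\pi$ for $v=a,b$. The conditions on an angle system become
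\begin{equation}\label{flow}
\delta_{vf}\ge-\frac\pi3,\qquad \sum_{v\in f}\delta_{vf}=0,\qquad \sum_{f\ni v}\delta_{vf}=q_v .
\end{equation}
Lemma \ref{max} now says that
\begin{equation}\label{min}
\Delta(\Gamma)=\min_\delta\sum_fD(\delta_f),\qquad D(\delta_f)=\sum_{v\in f}\Bigl(h\bigl(\tfrac\pi3\bigr)-h\bigl(\tfrac\pi3+\delta_{vf}\bigr)\Bigr).
\end{equation}
From the formula for $h''$ we get, on the whole compact domain of $D$,
\begin{equation}\label{taylor}
D(\delta_f)\ge\frac14|\delta_f|^2,\qquad D(\delta_f)=\frac1{2\sqrt3}|\delta_f|^2+O(|\delta_f|^3).
\end{equation}

\section{A lower bound for the deficit}

\begin{theorem}\label{lower}
Every triangulation satisfies $\Delta(\Gamma)\ge\frac{11\pi}{10}\log T-C$.
\end{theorem}

Make each triangle of $\Gamma$ equilateral with unit sides. This gives a flat cone surface $\Sigma$ of area $\frac{\sqrt3}2T$, with curvature $\kappa_v$ at $v$. Let $S$ consist of $a$, $b$ and all vertices of degree other than six, and put
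$$k=\sum_{v\in S}\deg v\ \ge 6 .$$
Then $q_v=0$ for $v\notin S$, and
\begin{equation}\label{charge}
\frac\pi{21}\deg v\le|q_v|\le\frac\pi3\deg v\qquad(v\in S).
\end{equation}

\subsection{Test functions}

\begin{lemma}\label{test}
Let $u$ be a Lipschitz function on $\Sigma$ that is constant on each ball $B(v,5)$, $v\in S$. Then
$$\Delta(\Gamma)\ge\frac k{200}+\sum_{v\in S}q_vu(v)-\int_\Sigma|\nabla u|^2-C\int_\Sigma|\nabla u|^3 .$$
\end{lemma}

\begin{proof}
Let $\delta$ be the minimizer in (\ref{min}). Let $y_v$ be the mean of $u$ over the Voronoi cell $H_v$ of the vertex $v$, and let $y_f\in\mathbb R^3$ be the vector of the three values in $f$. If $v\in S$, then $y_v=u(v)$ and $y$ is constant on every triangle at $v$. For these triangles, (\ref{taylor}), the Cauchy--Schwarz inequality and (\ref{charge}) give
\begin{equation}\label{core}
\sum_{f\cap S\ne\emptyset}D(\delta_f)\ge\frac14\sum_{v\in S}\frac{q_v^2}{\deg v}\ge\frac k{200}.
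\end{equation}

For any other triangle, let $z$ be the projection of $y_f$ to the plane of vectors with sum zero. We claim that
\begin{equation}\label{fenchel}
D(\delta_f)\ge\langle\delta_f,y_f\rangle-\frac{\sqrt3}2|z|^2-C|z|^3 .
\end{equation}
Indeed, $\langle\delta_f,y_f\rangle\le|\delta_f||z|$. If $|\delta_f|\ge4|z|$, the first part of (\ref{taylor}) gives the claim. Otherwise use the second part and complete the square.

Now $|z|^2$ is one third of the sum of $(y_v-y_w)^2$ over the three sides of $f$. Also $\sum_f\langle\delta_f,y_f\rangle=\sum_vq_vy_v$ by (\ref{flow}), and the triangles in (\ref{core}) contribute zero to this sum. Adding (\ref{core}) and (\ref{fenchel}), we obtain
\begin{equation}\label{discrete}
\Delta(\Gamma)\ge\frac k{200}+\sum_{v\in S}q_vu(v)-\frac1{\sqrt3}\sum_{vw}|y_v-y_w|^2-C\sum_{vw}|y_v-y_w|^3,
\end{equation}
where $vw$ runs over the edges.

If an edge has an end within distance $3$ of $S$, then $y_v=y_w$. Otherwise $H_v$ and $H_w$ are regular hexagons of area $\sqrt3/2$. The unit segments $\gamma_x$ that start at $x\in H_v$ and are parallel to $vw$ avoid $S$ and carry $H_v$ isometrically onto $H_w$. By Jensen's inequality, for $p=2,3$,
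$$|y_v-y_w|^p\le\frac2{\sqrt3}\int_{H_v}\int_0^1\bigl|\partial_{\gamma_x'}u(\gamma_x(s))\bigr|^p\,ds\,dx .$$
Sum this over the oriented edges. The straight-line flow on pairs (point, lattice direction) is injective and preserves area. Hence
$$2\sum_{vw}|y_v-y_w|^p\le\frac2{\sqrt3}\int_\Sigma\sum_\xi|\partial_\xi u|^p,$$
where $\xi$ runs over the six lattice directions. Since $\sum_\xi|\partial_\xi u|^2=3|\nabla u|^2$, we get $\sum|y_v-y_w|^2\le\sqrt3\int|\nabla u|^2$. Likewise $\sum|y_v-y_w|^3\le C\int|\nabla u|^3$. Substitute these into (\ref{discrete}).
\end{proof}

\subsection{Growing balls}

A \emph{cluster} is a connected finite union $Y$ of closed balls centered at points of $S$, with no point of $S$ on $\partial Y$. Put
$$\kappa(Y)=\sum_{v\in Y}\kappa_v,\qquad q(Y)=\sum_{v\in Y}q_v,\qquad\tau(Y)=2\pi-\kappa(Y).$$
These numbers lie in $\frac\pi3\mathbb Z$. To \emph{expand} $Y$ by $r$ means to replace it by its closed $r$-neighborhood $Y_r$, that is, to add $r$ to all the radii. Let $\ell(r)$ be the length of $\partial Y_r$. We need the following case of the Fiala--Hartman inequality \cite{Fi,Ha}.

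\begin{lemma}\label{fiala}
If $Y_r\ne\Sigma$ and $Y_r\cap S=Y\cap S$, then $\ell(r)\le\ell(0)+\tau(Y)\,r$.
\end{lemma}

\begin{proof}
The boundary consists of finitely many circular arcs. As $r$ grows they move outwards along their normals. Parts of them may be lost, but no new arcs are created, so $\ell$ has no upward jumps.

For all but finitely many $r$, the set $Y_r$ is a connected proper subsurface of the sphere, so $\chi(Y_r)\le1$. Its boundary turns by a total angle $\Theta$ along the arcs, and by angles $-\phi_i$ at the corners, where $0<\phi_i<\pi$. Differentiating the length and applying the Gauss--Bonnet theorem gives
$$\ell'(r)=\Theta-\sum_i2\tan\frac{\phi_i}2\le\Theta-\sum_i\phi_i=2\pi\chi(Y_r)-\kappa(Y)\le\tau(Y).\qedhere$$
\end{proof}

The constant in Theorem \ref{lower} comes from the next inequality. Put $\sigma(Y)=\max(\tau(Y),1/30)$.

\begin{lemma}\label{rate}
Suppose that $S$ is covered by disjoint clusters, one of which, $Y^0$, contains $a$ and $b$. If $q(Y^0)\ne0$, then
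$$\sum_Y\frac{q(Y)^2}{\sigma(Y)}\ge\frac{44\pi}5 .$$
\end{lemma}

\begin{proof}
Suppose that some cluster has $\tau(Y)\le0$. Then $q(Y)\ne0$: for $Y^0$ this is the hypothesis, and for the others $q(Y)=\kappa(Y)\ge2\pi$. Its term alone is at least $30(\pi/3)^2>44\pi/5$.

Otherwise $\sigma=\tau$ for all clusters. We use
$$\frac{(\kappa-4\pi)^2}{2\pi-\kappa}=8\pi+\frac{\kappa^2}{2\pi-\kappa},
\qquad
\frac{\kappa^2}{2\pi-\kappa}\ge\frac\kappa5\quad\text{for }\kappa\in\tfrac\pi3\mathbb Z,\ \kappa<2\pi .$$
The identity applies to $Y^0$, where $q=\kappa-4\pi$. The sum is thus at least $8\pi+\frac15\sum_Y\kappa(Y)=8\pi+\frac{4\pi}5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
We let a family of disjoint clusters grow until it covers $\Sigma$. Each cluster carries a \emph{weight} $\mu(Y)$, which will always be at least the length of $\partial Y$.

\medskip\noindent{\bf The start.}
Let $R=k^3$. The initial clusters are the components of the closed $R$-neighborhood of $S$, with weights
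$$\mu(Y)=\frac\pi3R\sum_{v\in S\cap Y}\deg v .$$
Every point is joined to a nearest point $v$ of $S$ by a segment with no cone point in its interior, and the cone angle at $v$ is $\frac\pi3\deg v$. Polar coordinates therefore show that $\mu(Y)$ bounds the length of $\partial Y$, and that the clusters have total area at most $\frac\pi6kR^2$. Each weight is at least $R$, and the total weight is $M=\frac\pi3k^4$. The points $a,b$ lie in one cluster, which we always call $Y^0$. We also set a clock to $s=0$.

\medskip\noindent{\bf The growth.}
The process runs in stages. A stage ends when clusters meet or when $\Sigma$ is covered. Clusters that meet are merged, and their weights are added. So there are at most $k$ stages. They are of two kinds.

\begin{enumerate}
\item[-] {\bf Case:} $q(Y^0)\ne0$.

The clock runs. Every weight grows by $d\mu/ds=\mu$, and every cluster expands with speed $dr/ds=\mu(Y)/\sigma(Y)$. Since $\tau\le\sigma$, Lemma \ref{fiala} shows that the weights continue to bound the boundary lengths. Since $\sum_Yq(Y)=0$, there are at least two clusters, so the stage ends in finite time.

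\item[-] {\bf Case:} $q(Y^0)=0$.

The clock and the weights are frozen, and only $Y^0$ expands. Here $\tau(Y^0)=-2\pi$. After an expansion by $r$, the boundary has length at most $\mu(Y^0)-2\pi r$. So the weight remains a bound, and the area swept out in this stage is at most $\mu(Y^0)^2/4\pi$.
\end{enumerate}

Let $s_1$ be the final reading of the clock. At time $s$ the total weight is $Me^s$, and each weight is at least $Re^s$. While the clock runs, area is swept out at a rate of at most $\sum\mu^2/\sigma\le30M^2e^{2s}$. Adding up all the areas gives
$$\frac{\sqrt3}2T\le\frac\pi6kR^2+15M^2e^{2s_1}+\frac k{4\pi}M^2e^{2s_1}\le Ck^9e^{2s_1}.$$
Hence
\begin{equation}\label{time}
s_1\ge\tfrac12\log T-C\log k .
\end{equation}

\medskip\noindent{\bf The test function.}
Define
$$u(x)=\int_0^{s_1}\sum_Y\frac{q(Y)}{2\sigma(Y)}\,\mathbf 1_Y(x)\,ds,$$
where $Y$ runs over the clusters present at time $s$. The contribution of one cluster during one stage is a Lipschitz function of the distance from its position at the start of that stage. It is constant on that initial position, and its gradient is supported on the collar swept out during the stage. There the gradient has norm $|q(Y)|/2\mu(Y)$, evaluated at the time when the point is reached. These collars have disjoint interiors. In particular $u$ is constant on each initial cluster, so Lemma \ref{test} applies.

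By the definition of $u$,
$$\sum_{v\in S}q_vu(v)=\int_0^{s_1}\sum_Y\frac{q(Y)^2}{2\sigma(Y)}\,ds .$$
By the coarea formula, for $p=2,3$,
$$\int_\Sigma|\nabla u|^p\le\int_0^{s_1}\sum_Y\Bigl(\frac{|q(Y)|}{2\mu(Y)}\Bigr)^p\,\frac{\mu(Y)^2}{\sigma(Y)}\,ds .$$
For $p=3$ we use $\sum_Y|q(Y)|\le\frac\pi3k$ and $\mu(Y)\ge k^3e^s$, and find $\int|\nabla u|^3\le C$. For $p=2$, Lemma \ref{rate} gives
$$\sum_{v\in S}q_vu(v)-\int_\Sigma|\nabla u|^2\ge\frac14\int_0^{s_1}\sum_Y\frac{q(Y)^2}{\sigma(Y)}\,ds\ge\frac{11\pi}5s_1 .$$
Together with Lemma \ref{test} and (\ref{time}), this shows that
$$\Delta(\Gamma)\ge\frac{11\pi}{10}\log T+\frac k{200}-C\log k-C .$$
The expression $k/200-C\log k$ is bounded from below, and the theorem follows.
\end{proof}

\section{Subdivided icosahedra}

\begin{theorem}\label{upper}
For every $T\ge2$ there is a triangulation with $2T$ triangles and $\Delta(\Gamma)\le\frac{11\pi}{10}\log T+C$.
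\end{theorem}

\begin{proof}
We may assume that $T$ is large. By (\ref{min}) it suffices to exhibit a triangulation and a solution of (\ref{flow}) for which $\sum D(\delta_f)$ satisfies the bound. We first treat $T=10j^2$ with $j$ odd.

\medskip\noindent{\bf A closed form.}
Let $o$ be the midpoint of an edge of the regular icosahedron with unit edges. Call $o$ and the twelve vertices the \emph{singular points}. On the surface minus these points, fix a smooth closed $1$-form $\omega$ that equals $\frac15d\theta$ near each vertex and $-2\,d\theta$ near $o$, where $\theta$ is the polar angle. Such a form exists because the periods, twelve times $\pi/3$ and once $-4\pi$, add up to zero.

Enlarge the surface by the factor $j$ and divide it into $20j^2$ unit triangles. This is $\Gamma$. The point $o$ is the midpoint of an edge, which we take as $ab$. If $\rho$ denotes the distance to the singular points, then $|\omega|\le C/\rho$ and $|\nabla\omega|\le C/\rho^2$, uniformly in $j$.

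A corner $(v,f)$ is cut off by a segment joining the midpoints of two sides of $f$. Orient this \emph{midsegment} counterclockwise about $v$, and let $\delta_{vf}$ be the integral of $\omega$ along it. By Stokes' theorem, the two equations in (\ref{flow}) hold away from the edge $ab$. Every midsegment has length $1/2$ and distance at least $\sqrt3/4$ from every vertex. So $|\delta_{vf}|\le2/(5\sqrt3)<\pi/3$ near the twelve cone points. Thus the inequality in (\ref{flow}) also holds, except within a bounded distance of $o$.

\medskip\noindent{\bf The correction near $o$.}
Near $o$, the triangulation is the nerve of the regular hexagonal packing. Invert this packing at the point of tangency $o$. As in the proof of Lemma \ref{max}, we obtain angles $\pi/3+\delta'_{vf}$ that satisfy (\ref{flow}) near $o$, including at $a$ and $b$. A circle centered at distance $\rho>1/2$ from $o$ acquires a radius proportional to $(\rho^2-1/4)^{-1}$. So neighboring radii have ratio $1+O(1/\rho)$, and $\delta'_{vf}=O(1/\rho)$.

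Regard $\delta$ and $\delta'$ as $1$-cochains on the graph of midsegments in an annulus $\rho_1\le\rho\le2\rho_1$ about $o$. Both are closed, both have period $-4\pi$, and both are $O(1/\rho_1)$. Hence $\delta'-\delta=d\psi$ with $\psi=O(1)$. Let $\eta$ be a cutoff function that is $1$ near the inner boundary and $0$ near the outer boundary, with $|\nabla\eta|\le C/\rho_1$. Replace $\delta$ by $\delta'$ inside the annulus, and by $\delta+d(\eta\psi)$ on it. The new values on the annulus are $O(1/\rho_1)$. If $\rho_1$ is a large enough absolute constant, then (\ref{flow}) now holds everywhere, and only boundedly many triangles have been changed.

\medskip\noindent{\bf The estimate.}
A constant form $\omega$ on a unit triangle gives $|\delta_f|^2=\frac38|\omega|^2$, and the triangle has area $\sqrt3/4$. So (\ref{taylor}) shows that, outside a bounded neighborhood of the singular points,
$$D(\delta_f)=\frac14\int_f|\omega|^2+O(\rho^{-3}).$$
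The error terms have a bounded sum. The remaining triangles contribute $O(1)$, because $D$ is bounded. Therefore
$$\sum_fD(\delta_f)=\frac14\Bigl(4\cdot2\pi+12\cdot\frac1{25}\cdot\frac{5\pi}3\Bigr)\log j+O(1)=\frac{11\pi}{10}\log T+O(1).$$

\medskip\noindent{\bf Other values of $T$.}
Let $j$ be the largest odd number with $10j^2\le T$. We must add fewer than $40j+40$ vertices to the triangulation above.

Take a straight edge path $w_0,\dots,w_p$ with $2\le p\le j/10$, at distance at least $j/10$ from the singular points. Cut along it, so that $w_i$ splits into $w_i^+$ and $w_i^-$ for $0<i<p$. Triangulate the hole with the edges $w_i^+w_i^-$ for $0<i<p$ and $w_i^+w_{i+1}^-$ for $0<i<p-1$. This adds $p-1$ vertices. Now $w_0$ and $w_p$ have degree $7$, the vertices $w_1^-$ and $w_{p-1}^+$ have degree $5$, and all other $w_i^\pm$ have degree $6$.

Keep $\delta$ on the old triangles. Its sums at $w_i^+$ and $w_i^-$ are $\varepsilon_i$ and $-\varepsilon_i$, with $\varepsilon_i=O(1/j)$. On the new triangle $w_i^+w_i^-w_{i+1}^-$ put $\delta_f=(-\varepsilon_i,\varepsilon_i,0)$, where $w_p^-=w_p$. On the other new triangles put $\delta_f=0$. Finally, in each of the two triangles at the edge $w_0w_1^-$, and in each of the two at $w_pw_{p-1}^+$, add $\pi/6$ at the vertex of degree $5$ and subtract $\pi/6$ at the vertex of degree $7$. Then (\ref{flow}) holds again, and $\sum D(\delta_f)$ has grown by $O(1)+O(p/j^2)=O(1)$.

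A bounded number of such cuts, along well separated parallel paths in one face of the icosahedron, supplies exactly the required number of vertices.
\end{proof}

\section{The volume and the two coefficients}

\begin{proof}[Proof of the Sharp Volume-ish Theorem]
By Proposition \ref{nerve}(1) and Theorem \ref{lower},
$$\Vol(S^3-K)<10v_0T-2\Delta(\Gamma)\le10v_0T-\frac{11\pi}5\log T+C .$$
For the converse, apply Proposition \ref{nerve}(2) to the triangulation of Theorem \ref{upper}, and choose a knot whose volume exceeds $2\Vol P(\Gamma)-1$.
\end{proof}

Theorem \ref{lower} does not involve the signs of the crossings. So the same upper bound holds for every hyperbolic link, alternating or not, that has a prime, twist-reduced diagram with $T\ge2$ twists.

\begin{proof}[Proof of the Unbalanced Volume-ish Theorem]
The function $g$ is strictly concave on $[0,1]$ and $g'(1/3)=0$, so it increases strictly on $[0,1/3]$.

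Take $\Gamma$ as in Proposition \ref{nerve}(1), and say that the class with $\beta+1$ vertices is purple. Choose the edge $ab$ with one purple end, and let $\alpha$ be the maximal angle system. In each triangle $f$ pick a purple vertex, and call its angle $\pi x_f$. By the concavity of $h$,
$$\sum_{v\in f}h(\alpha_{vf})\le\tfrac14g(x_f).$$
The angles at all purple vertices add up to $2\pi\beta$. So the mean of the $2T$ numbers $x_f$ is at most $\beta/T<1/3$. Jensen's inequality now gives
$$\Vol(S^3-K)<2\Vol P(\Gamma)\le\frac12\sum_fg(x_f)\le g(\beta/T)\,T .$$

To see that $2v_8$ cannot be lowered, let $\Gamma$ be a bipyramid with purple poles and a gold equator. Then $\beta=1$. Futer, Kalfagianni and Purcell \cite[Proposition 3.1]{FKP} proved that $2\Vol P(\Gamma)\ge2v_8(T-1)$ for every augmented link. So Proposition \ref{nerve}(2) gives knots with $\beta/T\to0$ and $\Vol(S^3-K)/T\to2v_8$.

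For the threshold, subdivide a regular octahedron into $2T=8j^2$ triangles, with $j$ odd. The first three steps in the proof of Theorem \ref{upper} apply with $\frac12d\theta$ at the six vertices, where now $|\delta_{vf}|\le1/\sqrt3<\pi/3$. They give $\Delta(\Gamma)=O(\log T)$. All degrees are even, so the vertices have a proper $3$-coloring. Each of the three classes meets every triangle exactly once, and hence has $T/3+O(1)$ elements. Make the first class purple and the second gold, and color the third arbitrarily. Every such coloring is admissible. So for each $x\in[1/3,1/2]$, Proposition \ref{nerve}(2) gives knots with $\beta/T\to x$ and $\Vol(S^3-K)/T\to10v_0$.
\end{proof}

\subsection{Example}

Let $\Gamma$ be the tetrahedron, so that $T=2$. The two triangles at $ab$ have angles $(0,0,\pi)$, and the other two have angles $(0,\pi/2,\pi/2)$ in the maximal angle system. Lemma \ref{max} gives $\Vol P(\Gamma)=4h(\pi/2)=v_8$, as it should, since $P(\Gamma)$ is the regular ideal octahedron.

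The second theorem is fully explicit. In place of the slope $10v_0\approx10.15$, it gives
$$\Vol(S^3-K)<9.07\,T\quad\text{if }\beta\le T/10,\qquad\Vol(S^3-K)<7.66\,T\quad\text{if }\beta\le T/100 .$$

\end{document}
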